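\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\oi{[0,1]}
\newcommand\cW{\mathcal W}
\newcommand\cS{\mathcal S}
\newcommand\cpoo{\mathcal P_\infty}
\newcommand\eps{\varepsilon}
\newcommand\gf{\varphi}
\newcommand\gl{\lambda}
\newcommand\dd{\,\mathrm d}
\newcommand\norm[1]{\|#1\|}
\newcommand\cn[1]{\|#1\|_{\square}}
\newcommand\on[1]{\|#1\|_{1}}
\newcommand\dcut{\delta_{\square}}
\newcommand\ip[1]{\langle#1\rangle}

\begin{document}

\title{Poset limits can be totally ordered with bounded distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

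\begin{abstract}
We show that every poset limit is represented by a kernel $W$ on the unit
interval with its usual order, chosen so that every other poset limit has
such a kernel whose distance from $W$ in cut norm is at most ten times the
cut distance between the limits. Moreover, every sequence of finite posets
with the given limit has linear extensions that converge to $W$ in cut norm.
We characterize the almost twinfree kernels with the latter property. We
also show that a constant factor is unavoidable, and that the kernel can be
chosen as a function of Borel class one of the limit, but not continuously.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sintro}

Limits of finite posets were studied by Brightwell and Georgiou \cite{BG}
and by Janson \cite{J}, on the model of the graph limits of Lov\'asz and
Szegedy \cite{LSz} and Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi
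\cite{BCLSV}. Janson's representation theorem describes each limit by a
kernel on an ordered probability space. Hladk\'y, M\'ath\'e, Patel and
Pikhurko \cite{HMPP} proved that this space can be taken to be $\oi$ with
its usual order. In this paper we show that the total order can be chosen so
that it also respects convergence and, up to a constant factor, distances.

We recall the definitions. For finite posets $Q$ and $P$, let $t(Q,P)$ be
the probability that a uniformly random map $Q\to P$ preserves the strict
order. A sequence $(P_n)$ with $|P_n|\to\infty$ \emph{converges} if all the
sequences $t(Q,P_n)$ do. The limits form a compact metrizable space
$\cpoo$. A \emph{kernel} on a probability space with a measurable strict
partial order $\prec$ is a measurable $\oi$-valued function $W$ of two
variables such that, for all $x,y,z$,
\begin{align}
W(x,y)>0&\implies x\prec y,\label{w1}\\
W(x,y)>0\text{ and }W(y,z)>0&\implies W(x,z)=1.\label{w2}
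\end{align}
It \emph{represents} the limit $\Pi_W$ given by
$t(Q,\Pi_W)=\int\prod_{i<_Qj}W(x_i,x_j)$. We call a kernel \emph{standard}
if it is defined on $\oi$ with Lebesgue measure $\gl$ and the usual order.
Thus \cite[Theorem 1.7]{J} says that every $\Pi\in\cpoo$ is represented by
a kernel, and the theorem of \cite{HMPP}, which solved
\cite[Problem 1.10]{J}, says that it is represented by a standard kernel.

We use the cut norm
\[
\cn D:=\sup_{|f|,|g|\le1}\Bigl|\iint f(x)D(x,y)g(y)\Bigr|.
\]
Write $U^\gf(x,y):=U(\gf(x),\gf(y))$. The \emph{cut distance} $\dcut(U,V)$
is the infimum of $\cn{U^\gf-V^\psi}$ over measure preserving maps
$\gf,\psi$ from a common probability space. Applied to representing kernels,
it gives a metric $\dcut(\Pi,\Pi')$ for the topology of $\cpoo$
\cite[Theorem 8.1]{J}. Note that this definition takes no account of the
orders on the spaces.

A \emph{labelling} of a poset $P$ with $n$ elements is a bijection
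$\ell:P\to[n]:=\{1,\dots,n\}$, and a \emph{linear extension} is an order
preserving labelling. With $I_i:=[(i-1)/n,i/n)$, let $W_{P,\ell}$ be the
indicator function of $\bigcup_{x<_Py}I_{\ell(x)}\times I_{\ell(y)}$. This
is a standard kernel exactly when $\ell$ is a linear extension.

Our main result is the following.

\begin{theorem}\label{T1}
Let $C>9$. Every $\Pi\in\cpoo$ is represented by a standard kernel $W$ with
the following properties.
\begin{enumerate}
\item Every $\Pi'\in\cpoo$ is represented by a standard kernel $W'$ with
\begin{equation}\label{t1}
\dcut(\Pi,\Pi')\le\cn{W-W'}\le C\,\dcut(\Pi,\Pi').
\end{equation}
\item Every finite poset $P$ has a linear extension $\ell$ with
\[
\cn{W_{P,\ell}-W}\le C\min_{\ell'}\cn{W_{P,\ell'}-W},
\]
where $\ell'$ ranges over all labellings of $P$.
\item If $|P_n|\to\infty$, then $P_n\to\Pi$ if and only if there are linear
extensions $\ell_n$ of $P_n$ with $\cn{W_{P_n,\ell_n}-W}\to0$.
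\end{enumerate}
\end{theorem}

The kernel $W$ is chosen before $\Pi'$, $P$ and $(P_n)$, and no subsequence
is taken in (iii). Without (i)--(iii), Theorem~\ref{T1} is the theorem of
\cite{HMPP}, which our proof does not assume. For graphs, where every
labelling is allowed, the analogue of (iii) holds for every representing
function \cite[Lemma 5.3]{BCLSV}. For posets it does not, since relations
that are too sparse to affect the limit may still constrain all linear
extensions.

\begin{example}\label{E1}
Let $W$ be the indicator of $[0,\frac13)\times[\frac13,\frac23)$, which is a
standard kernel. Let $P_n$ have elements $x_i,y_i,z_i$, $i\in[n]$, with
$x_i<y_j$ for all $i,j$ and $z_i<y_i$ for all $i$. Then $P_n\to\Pi_W$.
Convergence in cut norm implies convergence in $L^1$ of the in- and
outdegree functions. Hence, if $\cn{W_{P_n,\ell_n}-W}\to0$, then all but
$o(n)$ of the $y_i$ have labels in the middle third, and all but $o(n)$ of
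the $z_i$ have labels in the last third. Thus $\ell_n$ is not a linear
extension for large $n$.
\end{example}

We next identify the obstruction in this example.

\begin{definition}\label{Dsorted}
Let $W:\oi^2\to\oi$ be measurable. Two points $x,y$ are \emph{twins} if
$W(z,x)=W(z,y)$ and $W(x,z)=W(y,z)$ for a.e.\ $z$. We say that $y$
\emph{dominates} $x$ if they are not twins and
\[
W(z,x)\le W(z,y)\quad\text{and}\quad W(x,z)\ge W(y,z)
\qquad\text{for a.e.\ }z.
\]
The function $W$ is \emph{almost twinfree} if some set of full measure
contains no two distinct twins. It is \emph{sorted} if, for all $x,y$ in
some set of full measure, $x<y$ whenever $y$ dominates $x$.

A standard kernel $W$ is \emph{stable} if Theorem~\ref{T1}(iii) holds for
$W$ and $\Pi=\Pi_W$.
\end{definition}

The kernels $W$ and $W'$ that we construct for Theorem~\ref{T1} are sorted.

\begin{theorem}\label{T2}
Let $W$ be a standard kernel.
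\begin{enumerate}
\item If $W$ is sorted, then it is stable. Moreover, if then
$\Pi_n\to\Pi_W$ in $\cpoo$, there are sorted standard kernels $W_n$
representing $\Pi_n$ with $\cn{W_n-W}\to0$.
\item If $W$ is stable and almost twinfree, then it is sorted.
\end{enumerate}
\end{theorem}

One would like to go further in two ways. The first is to have no loss in
\eqref{t1}, at least when $W$ may depend on $\Pi'$. The second is to choose
one kernel for each limit so that nearby limits always get nearby kernels.
For limits of semiorders, the unique representation in
\cite[Section 5]{Jint} is such a choice. In general, both are impossible.

\begin{theorem}\label{T3}
\leavevmode
\begin{enumerate}
\item Theorem~\ref{T1}\textup{(i)} is false for every $C<2$.
\item For every $C<5/4$ there are $\Pi,\Pi'\in\cpoo$ such that
$\cn{W-W'}>C\dcut(\Pi,\Pi')$ for all standard kernels $W,W'$ representing
them.
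\item There is a map $\Pi\mapsto W_\Pi$ on $\cpoo$, with $W_\Pi$ a standard
kernel representing $\Pi$, that is of Borel class one for the cut norm;
that is, inverse images of open sets are $F_\sigma$. No such map is
continuous, even if arbitrary partial orders on $\oi$ are allowed.
\end{enumerate}
\end{theorem}

Thus \eqref{t1} is best possible apart from the value of the constant, which
we do not determine.

Section~\ref{Sprel} contains preliminaries. In Section~\ref{Sfinite} we
bound the cost of sorting a labelling into a linear extension, and in
Section~\ref{Ssort} we extend the bound to measurable functions.
Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{Srep},
\ref{Sstable} and \ref{Sex}. Section~\ref{Sfurther} contains two variants
and some open problems.

\section{Preliminaries}\label{Sprel}

Let $\cW$ be the set of Borel functions $\oi^2\to\oi$. We ignore the
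endpoint $1$ when convenient. A function is an \emph{$n$-step function} if
it is constant on each $I_i\times I_j$, $i,j\in[n]$. For $V\in\cW$, we write
$\dcut(V,\Pi)$ for the cut distance from $V$ to a kernel representing $\Pi$.

We use the following results of Janson \cite{J}.
\begin{itemize}
\item[(J1)] If $W\in\cW$, $\Pi\in\cpoo$ and $\eta>0$, then there is
$V\in\cW$ with $\dcut(V,\Pi)=0$ and $\cn{V-W}<\dcut(W,\Pi)+\eta$
(Theorem 1.9(ii) and Lemma 6.4).
\item[(J2)] If $V\in\cW$ and $\dcut(V,\Pi)=0$, then $V$ is a.e.\ equal to a
kernel representing $\Pi$, for some partial order on $\oi$ (Lemmas 6.6 and
6.7).
\item[(J3)] If $|P_n|\to\infty$ and $\ell_n$ are any labellings, then
$P_n\to\Pi$ if and only if $\dcut(W_{P_n,\ell_n},\Pi)\to0$ (Theorem 1.13).
\item[(J4)] In an ordered probability space with measure $\mu$, almost every
pair $x\prec y$ satisfies $\mu\{z:z\prec x\}<\mu\{z:z\prec y\}$ (Lemma 5.3).
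\item[(J5)] If $M$ is a kernel without distinct twins on a finite
probability space, then every kernel on $\oi$ representing $\Pi_M$ is a.e.\
equal to $M^\gf$ for some measure preserving $\gf$ (Theorem 7.1).
\end{itemize}

Let $\Omega$ be the disjoint union of two copies of $\oi$, and let
$E:=L^1(\Omega)$, with norm $\norm\cdot$. Put $\ip{v,\psi}:=\int_\Omega v\psi$
and $h(v):=\ip{v,1}$. The \emph{profile} of a point $x$ in $V\in\cW$ is
\[
a_V(x):=\bigl(V(\cdot,x),\,-V(x,\cdot)\bigr)\in E.
\]
The map $a_V$ is Borel, and $h(a_V(x))\in[-1,1]$ is the indegree of $x$
minus its outdegree. For $U,V\in\cW$ and $|\psi|\le1$, the definitions give
\begin{align}
\int_0^1\norm{a_U(x)-a_V(x)}\dd x&=2\on{U-V},\label{strong}\\
\int_0^1\bigl|\ip{a_U(x)-a_V(x),\psi}\bigr|\dd x&\le2\cn{U-V}.\label{weak}
\end{align}

For $0<\theta\le1$, define a strict partial order on $E$ by
\[
u\sqsubset_\theta v\iff u\ne v\text{ and }h(v-u)\ge\theta\norm{v-u}.
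\]
Then $u\sqsubset_1v$ means that $u\le v$ and $u\neq v$, so $y$ dominates $x$
exactly when $a_V(x)\sqsubset_1a_V(y)$. In particular, $V$ is sorted if
there are $\theta<1$ and a set $A$ of full measure such that
\begin{equation}\label{theta}
h\bigl(a_V(s)-a_V(t)\bigr)\le\theta\norm{a_V(s)-a_V(t)},
\qquad s,t\in A,\ s\le t.
\end{equation}

\begin{lemma}\label{Lstandard}
Let $V\in\cW$ and $\Pi\in\cpoo$ with $\dcut(V,\Pi)=0$.
\begin{enumerate}
\item For a.e.\ $(x,y)$ with $V(x,y)>0$, the point $y$ dominates $x$.
\item If $V=0$ a.e.\ on $\{x>y\}$, and in particular if $V$ is sorted, then
$V$ is a.e.\ equal to a standard kernel representing $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
A change of $V$ on a null set changes $a_V$ only on a null set, so by (J2)
we may assume that $V$ is a kernel. If $V(x,y)>0$, then $a_V(x)\le a_V(y)$
by \eqref{w2}. By (J4) for the order $\{V>0\}$, the two profiles differ for
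almost every such pair. This proves (i), and shows that a sorted $V$
vanishes a.e.\ on $\{x>y\}$. For (ii), take the kernel
$V(x,y)\boldsymbol1[x<y]$.
\end{proof}

Suppose that $M,M'$ are $\oi$-valued matrices indexed by finite sets and
that $\gf,\gf'$ map $\oi$ into these sets. Then $\cn{M^\gf-(M')^{\gf'}}$
depends on $\gf,\gf'$ only through their joint distribution $(p_{ij})$, and
it changes by at most $2\sum|p_{ij}-p'_{ij}|$ if this is replaced by
$(p'_{ij})$. We use this first for the directed version of
\cite[Lemma 5.3]{BCLSV}.

\begin{lemma}\label{Llabel}
If $W$ is a kernel on $\oi$, $|P_n|\to\infty$ and $P_n\to\Pi_W$, then there
are labellings $\ell_n$ with $\cn{W_{P_n,\ell_n}-W}\to0$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and a $k$-step function $U\in\cW$ with $\on{U-W}<\eps$. By the
weak regularity lemma \cite{FK}, $P_n$ has a partition into at most
$m=m(\eps)$ classes such that averaging its adjacency matrix over the blocks
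changes it by at most $\eps$ in cut norm. Call the averaged matrix $M_n$. By
(J3), for large $n$ some coupling puts $M_n$ within $3\eps$ of $U$. Let
$p_{ij}$ be the mass that it gives to the $i$th class and the $j$th interval.
Put $\lfloor p_{ij}|P_n|\rfloor$ elements of class $i$ into group $j$. Label
the groups $1,\dots,k$ consecutively, and the at most $mk$ remaining elements
last. The resulting joint distribution of class and interval is
$p_{ij}+o(1)$, so this labelling is within $5\eps+o(1)$ of $W$. Since $\eps$
is arbitrary, the lemma follows.
\end{proof}

\section{Sorting finite posets}\label{Sfinite}

We sort by jeu de taquin slides. Their use as an insertion sort is known;
see \cite{NPS}, and \cite{RN} for general posets. What matters here is the
order of insertion: we insert the elements by increasing error, and let each
label slide up or down as needed.

\begin{lemma}\label{Lsort}
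Let $(X,\prec)$ be a poset with $n$ elements, with a cost $c(x,y)\ge0$ for
each pair $x\prec y$. Let $f:[n]\times X\to\mathbb R$ be non-increasing in
its first variable, and suppose that
\[
f(i,y)-f(i,x)\ge c(x,y),\qquad i\in[n],\ x\prec y.
\]
Then every labelling $\ell$ can be turned into a linear extension by
successive exchanges of the labels of comparable pairs, at total cost at most
$2\sum_{x}|f(\ell(x),x)|$.
\end{lemma}

\begin{proof}
The \emph{error} of an element $x$ with current label $i$ is $f(i,x)$. An
\emph{inversion} is a pair $x\prec y$ where $x$ has label $j$, $y$ has label
$i$, and $j>i$. In this case both $f(i,x)$ and $f(j,y)$ lie in the interval
$[f(j,x),f(i,y)]$. Hence, when the labels of an inversion are exchanged, the
two new errors lie between the two old ones.

Enumerate $X$ as $x_1,\dots,x_n$ so that $m_k:=|f(\ell(x_k),x_k)|$ is
non-decreasing, and let $X_k:=\{x_1,\dots,x_k\}$. In stage $k$ we remove all
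inversions within $X_k$, by exchanging the labels of inversions within $X_k$
only. Then $x_k$ is untouched before stage $k$, and by induction all errors
in $X_k$ lie in $[-m_k,m_k]$ throughout stage $k$.

We describe stage $k$; all elements mentioned belong to $X_k$. Let $i$ be
the label of $x_k$. Since $X_{k-1}$ contains no inversion, every inversion
contains $x_k$. By transitivity, $x_k$ cannot be the upper element of one
inversion and the lower element of another. Suppose that it is the upper
element of all of them.

We maintain the property that the element $y$ carrying the label $i$ is the
upper element of every inversion. If an inversion remains, let $x\prec y$
have the largest label $j$ among the elements below $y$, so $j>i$, and
exchange the labels of $x$ and $y$. Before the exchange, every element above
$x$ other than $y$ had a label greater than $j$. Therefore $y$ is now in no
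inversion, and $x$ is not the lower element of any. The property is thus
preserved.

The label $i$ descends along a chain $x_k=y_0\succ\dots\succ y_r$, so the
process stops, and its cost is
\[
\sum_{s=1}^rc(y_s,y_{s-1})\le f(i,y_0)-f(i,y_r)\le2m_k.
\]
If instead $x_k$ is the lower element of all inversions, we move $i$
upwards, exchanging it with the smallest label above it, and get the same
bound. Now sum over $k$.
\end{proof}

Below, $F:[0,1)\times E\to\mathbb R$ always denotes a function such that
$F(s,v)$ is bounded and non-increasing in $s$ for each $v$, and Lipschitz in
$v$ uniformly in $s$. We put
\[
J_F(V):=\int_0^1\bigl|F(s,a_V(s))\bigr|\dd s,\qquad V\in\cW.
\]

\begin{lemma}\label{Lstep}
Let $0<\theta\le1$ and $\kappa>0$, and suppose that
\begin{equation}\label{incr}
u\sqsubset_\theta v\implies F(s,v)-F(s,u)\ge\kappa\norm{v-u}
\quad\text{for all }s.
\end{equation}
Let $V\in\cW$ be an $n$-step function. Then a permutation of the intervals
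$I_1,\dots,I_n$ turns $V$ into a function $V'$ such that
$a_{V'}(s)\sqsubset_\theta a_{V'}(t)$ implies $s<t$, and
\[
\on{V-V'}\le4\kappa^{-1}J_F(V).
\]
If $V=W_{P,\ell}$, then $V'=W_{P,\ell'}$ for a linear extension $\ell'$.
\end{lemma}

\begin{proof}
Let $b_x$ be the value of $a_V$ on $I_x$. Apply Lemma~\ref{Lsort} to $X=[n]$
with the identity labelling, the order $b_x\sqsubset_\theta b_y$, and
\[
f(i,x):=n\int_{I_i}F(s,b_x)\dd s,\qquad c(x,y):=\kappa\norm{b_y-b_x}.
\]
The total cost is at most $2\sum_x|f(x,x)|\le2nJ_F(V)$.

Each labelling gives a rearrangement of $V$. Its profiles are the $b_x$
composed with one common rearrangement of $\Omega$, which preserves $h$ and
$\norm\cdot$. An exchange of the labels of $x$ and $y$ interchanges two rows
and then two columns, and so changes the function by at most
$(2/n)\norm{b_y-b_x}=2c(x,y)/(n\kappa)$ in $L^1$. This proves the first
assertion. The last follows because, in $W_{P,\ell}$, the profiles $u,v$ of
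two elements $x<_Py$ satisfy $u\sqsubset_1v$, and thus $u\sqsubset_\theta v$.
\end{proof}

\section{Sorting kernels}\label{Ssort}

We call $F$ a \emph{gauge} if \eqref{incr} holds with $\theta=\kappa=1$,
that is, if $F(s,v+u)\ge F(s,v)+\norm u$ for all $u\ge0$.

We cannot pass to the limit in Lemma~\ref{Lstep} by compactness, since $\cW$
is not compact in the cut norm. Instead we sort better and better
approximations with respect to weaker and weaker orders $\sqsubset_\theta$.
The gap between consecutive orders makes the results a Cauchy sequence.

\begin{theorem}\label{Tsort}
Let $F$ be a gauge, $V\in\cW$ and $\eta>0$. Then there is a sorted
$V'\in\cW$ with $\dcut(V,V')=0$ and
\[
\on{V-V'}\le4J_F(V)+\eta.
\]
\end{theorem}

\begin{proof}
Let $L$ be a Lipschitz constant for $F$, and fix $\kappa\in(0,1)$ and
$\zeta>0$. If $h(u)\ge\theta\norm u$, then the positive and negative parts
of $u$ satisfy $\norm{u_+}\ge\frac{1+\theta}2\norm u$ and
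$\norm{u_-}\le\frac{1-\theta}2\norm u$. Since
\[
F(s,v+u)-F(s,v)\ge\norm{u_+}-L\norm{u_-},
\]
there is $\theta_0\in(0,1)$ such that \eqref{incr} holds with $\theta_0$ and
$\kappa$. Choose $\theta_0<\theta_1<\cdots$ with limit $\theta_\infty<1$, and
put $d_j:=\theta_{j+1}-\theta_j$. Choose step functions $V_j\in\cW$ on
successively finer dyadic grids, converging to $V$ in $L^1$ so fast that
\[
\on{V-V_0}<\zeta,\qquad\sum_{j\ge0}d_j^{-1}\on{V_{j+1}-V_j}<\zeta.
\]

We construct $U_j=V_j^{\sigma_j}$, where $\sigma_j$ permutes the intervals
of the $j$th grid by translations, such that $U_j$ satisfies \eqref{theta}
with $\theta=\theta_j$ and $A=[0,1)$. Lemma~\ref{Lstep} and \eqref{strong}
give $U_0$ with
\[
\on{U_0-V_0}\le4\kappa^{-1}J_F(V_0)\le4\kappa^{-1}\bigl(J_F(V)+2L\zeta\bigr).
\]
Given $U_j$, define
\[
F_j(s,v):=\max_{s\le t<1}
\bigl(h(v-a_{U_j}(t))-\theta_j\norm{v-a_{U_j}(t)}\bigr).
\]
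This function is non-increasing in $s$ and $2$-Lipschitz in $v$, and it
satisfies \eqref{incr} with $\theta_{j+1}$ and $d_j$ in place of $\theta$
and $\kappa$. By \eqref{theta}, $F_j(s,a_{U_j}(s))=0$ for all $s$. Hence
\eqref{strong} gives $J_{F_j}(V_{j+1}^{\sigma_j})\le4\on{V_{j+1}-V_j}$.
Applying Lemma~\ref{Lstep} to $V_{j+1}^{\sigma_j}$, we obtain $U_{j+1}$ with
\[
\on{U_{j+1}-U_j}\le(1+16d_j^{-1})\on{V_{j+1}-V_j}.
\]

These differences have sum at most $17\zeta$. Thus $U_j$ converges in $L^1$
to some $V'\in\cW$, and by \eqref{strong}, $a_{U_j}(s)\to a_{V'}(s)$ for
a.e.\ $s$. So $V'$ satisfies \eqref{theta} with $\theta_\infty$, and is
sorted. Furthermore, $\dcut(V,V')\le\on{V-V_j}+\on{U_j-V'}\to0$ and
\[
\on{V-V'}\le4\kappa^{-1}\bigl(J_F(V)+2L\zeta\bigr)+18\zeta.
\]
It remains to take $\kappa$ close to $1$ and $\zeta$ small.
\end{proof}

\section{The representing kernel}\label{Srep}

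We now need a kernel $W$ and a gauge $F$ with $J_F(V)=O(\cn{V-W})$. If
$h(a_W(s))$ were non-decreasing, then $F(s,v)=h(v-a_W(s))$ would do, by
\eqref{weak}. However, a function of two variables cannot in general be
rearranged on $\oi$ to have monotone degrees \cite{Jcounter}. We show that
the failure of monotonicity can be bounded by a small multiple of a seminorm
to which \eqref{weak} still applies.

The proof uses two earlier ideas. The lexicographic order defined by
countably many up-sets comes from \cite[Section 4]{HMPP}, and the
factorization of a function through its rows and columns from \cite{BCL}.

Let $\chi_1,\chi_2,\dots$ be the indicators of the dyadic intervals in the
two copies of $\oi$ that form $\Omega$, and let
$\rho_0(u):=\sum_{k\ge1}2^{-k}|\ip{u,\chi_k}|$.

\begin{lemma}\label{Lrep}
Let $V\in\cW$ and $0<\theta<1$. There are $W\in\cW$ with $\dcut(V,W)=0$, a
set $A\subseteq[0,1)$ of full measure, and measurable functions
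$\psi_k:\Omega\to\oi$ such that, with
$\rho(u):=\sum_{k\ge1}2^{-k}|\ip{u,\psi_k}|$,
\begin{equation}\label{rep}
h\bigl(a_W(s)-a_W(t)\bigr)\le\theta\rho\bigl(a_W(s)-a_W(t)\bigr),
\qquad s,t\in A,\ s\le t.
\end{equation}
\end{lemma}

\begin{proof}
Let $L_0:=h$ and $L_k:=h+\theta2^{-k}\ip{\cdot,\chi_k}$ for $k\ge1$.
Enumerate the half-spaces $\{v\in E:L_k(v)>r\}$, with $k\ge0$ and $r$
rational, as $H_1,H_2,\dots$, and put
$Z(v):=\sum_j3^{-j}\boldsymbol1[v\in H_j]$. If $h(u-v)>\theta\rho_0(u-v)$,
then $L_k(u)>L_k(v)$ for every $k$, and hence $Z(u)>Z(v)$. In other words,
\begin{equation}\label{Z}
Z(u)\le Z(v)\implies h(u-v)\le\theta\rho_0(u-v).
\end{equation}

Let $g:=Z\circ a_V:\oi\to\oi$, and let $T$ be the conditional expectation
given $g$, acting on $L^2\oi$. The ternary digits of $g(x)$ determine all
$L_k(a_V(x))$, so each $\ip{a_V(x),\chi_k}$ is a Borel function of $g(x)$.
The indicators of dyadic intervals span a dense subspace of $L^2\oi$, and
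therefore $(T\otimes\mathrm{id})V=V=(\mathrm{id}\otimes T)V$. Hence
$V=(T\otimes T)V$, which means that $V=U^g$ a.e.\ for some $U\in\cW$.

Let $\nu$ be the distribution of $g$, let $q:\oi\to\oi$ be non-decreasing
with the same distribution, and put $W:=U^q$. Both $V$ and $W$ are a.e.\
pull-backs of $U$ on $(\oi,\nu)$, so $\dcut(V,W)=0$.

Let $T$, $g$ and $q$ act on each of the two parts of $\Omega$. Write
$T\chi_k=\tilde\chi_k\circ g$ with $0\le\tilde\chi_k\le1$, and define
$\psi_k:=\tilde\chi_k\circ q$. Let $b(r):=(U(\cdot,r),-U(r,\cdot))$. Then
$a_W(s)=b(q(s))\circ q$ for every $s$, and $a_V(x)=b(g(x))\circ g$ for all
$x$ in a Borel set $B$ of full measure. The analytic set $g(B)$ has full
$\nu$-measure. Thus, for every $s$ in a set $A$ of full measure, there is
$x_s\in B$ with $g(x_s)=q(s)$. Since $g$ and $q$ both have distribution
$\nu$, we get $h(a_W(s))=h(a_V(x_s))$ and
\[
\ip{a_W(s),\psi_k}=\ip{a_V(x_s),T\chi_k}=\ip{a_V(x_s),\chi_k}.
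\]
For $s\le t$ in $A$ we have $Z(a_V(x_s))=q(s)\le q(t)=Z(a_V(x_t))$, so
\eqref{rep} follows from \eqref{Z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Choose $\theta\in(0,1)$ so small that $K:=8(1+\theta)/(1-\theta)<C-1$. By
(J1) and Lemma~\ref{Lrep}, there is $W\in\cW$ with $\dcut(W,\Pi)=0$ that
satisfies \eqref{rep}. Since $\rho(u)\le\norm u$, it satisfies \eqref{theta}
and is sorted. By Lemma~\ref{Lstandard} we may assume, after removing a null
set from $A$, that $W$ is a standard kernel representing $\Pi$. Define
\[
F(s,v):=\frac1{1-\theta}\sup_{t\in A,\ t\ge s}
\bigl(h(v-a_W(t))-\theta\rho(v-a_W(t))\bigr).
\]
This is a gauge, because $h(u)-\theta\rho(u)\ge(1-\theta)\norm u$ when
$u\ge0$. For $s\in A$ we have $F(s,a_W(s))=0$ by \eqref{rep}, and hence
\[
(1-\theta)|F(s,v)|\le|h(v-a_W(s))|+\theta\rho(v-a_W(s)).
\]
Applying \eqref{weak} with $\psi=1$ and with each $\psi_k$, we find
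\begin{equation}\label{key}
4J_F(V)\le K\cn{V-W},\qquad V\in\cW.
\end{equation}

(i). If $\Pi'=\Pi$, take $W'=W$. Otherwise $\delta:=\dcut(\Pi,\Pi')>0$. Let
$\eta>0$, and choose by (J1) a function $V$ with $\dcut(V,\Pi')=0$ and
$\cn{V-W}<\delta+\eta$. By Theorem~\ref{Tsort}, Lemma~\ref{Lstandard} and
\eqref{key}, there is a sorted standard kernel $W'$ representing $\Pi'$ with
\begin{equation}\label{l1}
\on{V-W'}\le K\cn{V-W}+\eta.
\end{equation}
Thus $\cn{W-W'}\le(1+K)(\delta+\eta)+\eta$, which is less than $C\delta$ for
small $\eta$. The lower bound in \eqref{t1} holds by the definition of
$\dcut$.

(ii). Let $\ell'$ attain the minimum. Apply Lemma~\ref{Lstep} with
$\theta=\kappa=1$ to $V=W_{P,\ell'}$, and use \eqref{key} and the triangle
inequality.

(iii). If $P_n\to\Pi$, combine (ii) with Lemma~\ref{Llabel}. The converse
follows from (J3).
\end{proof}

\section{Stable kernels}\label{Sstable}

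In this section $W$ is a standard kernel and $a:=a_W$.

\begin{proof}[Proof of Theorem~\ref{T2}\textup{(i)}]
Let $\eps>0$. By Lusin's theorem there is a compact set $B\subset[0,1)$ with
$\gl(B)>1-\eps$, contained in the set of full measure on which $W$ is
sorted, such that $a$ is continuous on $B$. Put
$\rho_+(u):=\sum_k2^{-k}\max(\ip{u,\chi_k},0)$, which vanishes exactly when
$u\le0$. For $L>0$ define
\[
F_L(s,v):=\max\Bigl\{h(v)-1,\
\sup_{t\in B,\ t\ge s}\bigl(h(v-a(t))-L\rho_+(a(t)-v)\bigr)\Bigr\},
\]
where $\sup\emptyset=-\infty$. Then $F_L$ is a gauge, $|F_L(s,a(s))|\le2$,
and
\begin{equation}\label{FL}
|F_L(s,u)-F_L(s,v)|\le|h(u-v)|+L\rho_0(u-v).
\end{equation}

Fix $s\in B$. Taking $t=s$ shows that $F_L(s,a(s))\ge0$. This value is
attained at some $t_L\in B\cap[s,1)$, and $L\rho_+(a(t_L)-a(s))\le2$. Every
limit point $t$ of $t_L$ as $L\to\infty$ thus satisfies $t\in B$, $t\ge s$
and $a(t)\le a(s)$. Since $W$ is sorted, $a(t)=a(s)$. Consequently,
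$F_L(s,a(s))\le h(a(s)-a(t_L))\to0$.

By dominated convergence we can fix $L$ with $J_{F_L}(W)\le3\eps$. Then
\eqref{FL} and \eqref{weak} give
\[
J_{F_L}(V)\le3\eps+2(1+L)\cn{V-W},\qquad V\in\cW.
\]
If $P_n\to\Pi_W$, then Lemmas \ref{Llabel} and \ref{Lstep} now give linear
extensions within $12\eps+o(1)$ of $W$. If $\Pi_n\to\Pi_W$, then (J1),
Theorem~\ref{Tsort} and Lemma~\ref{Lstandard} give sorted standard kernels
representing $\Pi_n$ within $12\eps+o(1)$ of $W$. Since $\eps$ is arbitrary,
this and (J3) prove both assertions.
\end{proof}

For the converse we hide a matching in a random poset, as in
Example~\ref{E1}. We use the following consequence of Kellerer's duality
theorem \cite{Kellerer}: if a Borel subset of $\oi^2$ is null for every
probability measure with both marginals $\gl$, then it is contained in
$(N\times\oi)\cup(\oi\times N)$ for some null set $N$.

\begin{proof}[Proof of Theorem~\ref{T2}\textup{(ii)}]
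Let $R:=\{(x,y):a(x)\sqsubset_1a(y)\}$, a Borel strict partial order. Call a
measure \emph{admissible} if it is concentrated on $R$ and both its
marginals are at most $\gl$. Choose a weakly dense sequence
$(\gamma_j)_{j\ge1}$ among the admissible measures, and put
$\gamma^*:=\sum_j2^{-j}\gamma_j$. The measure of a fixed Borel rectangle is
a weakly continuous function of an admissible measure, as is seen by
approximating its sides in $L^1(\gl)$ by continuous functions. Hence a
rectangle that is null for $\gamma^*$ is null for all admissible measures.
Adding to $\gamma^*$ a multiple of the product of the missing parts of its
marginals, we obtain a probability measure $\gamma\ge\gamma^*$ with both
marginals $\gl$.

\emph{Step 1: a sequence of posets.}
Take independent pairs $(X_{i1},X_{i2})$ with distribution $\gamma$ and,
independently, i.i.d.\ uniform variables $\xi_{ij}\in(0,1)$. For elements
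$p=(i,b)$ and $p'=(j,b')$ of $[n]\times\{1,2\}$, let $p<p'$ if
\[
i\ne j\text{ and }\xi_{ij}<W(X_p,X_{p'}),\qquad\text{or}\qquad
i=j\text{ and }(X_p,X_{p'})\in R.
\]
Almost surely this defines a poset $P_n$. Indeed, by
Lemma~\ref{Lstandard}(i), $p<p'$ implies $(X_p,X_{p'})\in R$. Suppose that
$p<p'<p''$, with first coordinates $i,j,k$. If $i=k$, then $p<p''$ because
$R$ is transitive. If $i,j,k$ are distinct, use \eqref{w2}. If $i=j\ne k$,
then $\xi_{ik}<W(X_{p'},X_{p''})\le W(X_p,X_{p''})$ a.s., by domination and
independence. The case $i\ne j=k$ is symmetric.

Choose continuous $U_k\in\cW$ with $U_k\to W$ in $L^1$. Almost surely, the
following hold as $n\to\infty$.
\begin{itemize}
\item[(a)] The adjacency matrix of $P_n$ and the matrix $(W(X_p,X_{p'}))$
differ by $o(1)$ in cut norm.
\item[(b)] $(2n)^{-2}\sum_{p,p'}|W-U_k|(X_p,X_{p'})\to\on{W-U_k}$ for each
$k$.
\item[(c)] The empirical distribution of the $X_p$ tends weakly to $\gl$,
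and the restriction to $R$ of the empirical distribution of the pairs
$(X_{i1},X_{i2})$ tends weakly to $\gamma|_R$.
\end{itemize}
Here (a) follows from Hoeffding's inequality for the $\xi_{ij}$ and a union
bound over $16^n$ pairs of sign vectors, (b) from the strong law for
$U$-statistics, and (c) from the strong law of large numbers. Fix such an
outcome. If $P_n$ is labelled by increasing $X_p$, then (a)--(c) show that
it tends to $W$ in cut norm. Thus $P_n\to\Pi_W$.

\emph{Step 2: a limit of linear extensions.}
Since $W$ is stable, there are linear extensions $\ell_n$ with
$\cn{W_{P_n,\ell_n}-W}\to0$. Put $s_p:=\ell_n(p)/(2n)$, and let $\gf_n$ equal
$X_p$ on the interval with number $\ell_n(p)$. By (a),
$\cn{W-W^{\gf_n}}\to0$. Along a subsequence there are weak limits
\[
\frac1{2n}\sum_p\delta_{(s_p,X_p)}\to\pi,\qquad
\frac1n\sum_{i:(X_{i1},X_{i2})\in R}
\delta_{(s_{i1},X_{i1},s_{i2},X_{i2})}\to\nu,
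\]
and $\pi$ has both marginals $\gl$. For continuous $f,g$ on $\oi^2$, test
$W-W^{\gf_n}$ against $f(s,\gf_n(s))g(s',\gf_n(s'))$. Replace $W$ by $U_k$,
using (b), and let first $n$ and then $k$ tend to infinity. This gives
\[
\iint\bigl(W(s,s')-W(x,x')\bigr)f(s,x)g(s',x')\dd\pi(s,x)\dd\pi(s',x')=0.
\]
Hence $W(s,s')=W(x,x')$ a.e.\ for $\pi\times\pi$. For $\pi$-a.e.\ $(s,x)$,
the profiles $a(s)$ and $a(x)$ therefore agree when pulled back to
$(\oi^2,\pi)$ by the first and second projections, respectively. These
pull-backs preserve and reflect both equality and order. As $W$ is almost
twinfree, $\pi$ is concentrated on a graph $\{s=\alpha(x)\}$, where $\alpha$
is a measure preserving Borel bijection between two sets of full measure
and $(x,y)\in R\iff(\alpha(x),\alpha(y))\in R$.

The measure $\nu$ is concentrated on $\{s_1\le s_2\}$, its two
$(s,x)$-marginals are at most $2\pi$, and its $(x_1,x_2)$-marginal is
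$\gamma|_R\ge\gamma^*$. So $\{(x,y):\alpha(x)>\alpha(y)\}$ is null for
$\gamma^*$. Being a countable union of rectangles, it is null for all
admissible measures. The map $\alpha\times\alpha$ permutes these measures,
so the same is true of $\{x>y\}$. Finally, the restriction to $R$ of any
measure with both marginals $\gl$ is admissible. Kellerer's theorem thus
applies to $R\cap\{x>y\}$, and shows that $W$ is sorted.
\end{proof}

\section{Lower bounds and selections}\label{Sex}

We use the following observation. Let $M$ be a kernel without distinct twins
on a finite space in which every point has positive mass, and let $\pi$ be a
coupling of this space with itself for which the difference of the two
copies of $M$ has cut norm $0$. Then $M(p,q)=M(p',q')$ whenever $\pi(p,p')$
and $\pi(q,q')$ are positive. Two points coupled to the same point are thus
twins, and so $\pi$ is concentrated on the graph of an automorphism of $M$.
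We refer to this as \emph{rigidity}.

\begin{proof}[Proof of Theorem~\ref{T3}\textup{(i)} and \textup{(ii)}]
Let $\cS$ be a family of subsets of $\{1,2,3,4\}$ of size one or two, and
let $\eps>0$ be small. Take points $z_1,\dots,z_4$ and $S\in\cS$, each of
mass $\eps$, and points $r_1,\dots,r_6$ sharing the remaining mass equally.
Define $M=M_\cS$ by
\begin{align*}
M(r_i,r_j)&=1\quad(i<j),& M(z_i,r_j)&=1\quad(j\ge i+2),\\
M(z_i,S)&=1\quad(i\in S),& M(S,S')&=\eps\quad(S\subsetneq S'),
\end{align*}
and $M=0$ otherwise. This is a kernel for the order $\{M>0\}$, and it has no
distinct twins.

Let $|\cS|=|\cS'|$, and let $W,W'$ be standard kernels representing the same
limits as $M_\cS,M_{\cS'}$. By (J5), $W=M_\cS^\gf$ and $W'=M_{\cS'}^{\gf'}$
a.e. Let $\pi$ be the joint distribution of $\gf$ and $\gf'$. We call the
level sets of $(\gf,\gf')$ \emph{cells}. In proving the lower bounds below
we may assume that $\cn{W-W'}\le5\eps^2$.

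As $\eps\to0$, every limit point of such distributions $\pi$ is the diagonal
coupling of the chain $r_1,\dots,r_6$, by rigidity. Hence
$\pi(r_j,r_j)\ge1/7$ for all $j$ when $\eps$ is small. If $p$ and $p'$ are
related differently to some $r_j$, then integration over a product of two
cells gives $\pi(p,p')\pi(r_j,r_j)\le5\eps^2$. The relations to the chain
distinguish all the points $r_j$ and $z_i$ from each other and from the sets.
Therefore $\pi(z_i,z_i)=\eps-O(\eps^2)$, and all row and column sums of $\pi$
on $\cS\times\cS'$ are $\eps-O(\eps^2)$. For $f\in\{\pm1\}^4$, put
$f(S):=\sum_{i\in S}f_i$. In the definition of the cut norm, use $f_i$ on
the cell $(z_i,z_i)$ in the first variable, the sign of $f(S)-f(S')$ on the
cell $(S,S')$ in the second, and $0$ elsewhere. This gives
\begin{equation}\label{lower}
\cn{W-W'}\ge\eps\sum_{S,S'}\pi(S,S')\,|f(S)-f(S')|-O(\eps^3),
\end{equation}
with an absolute implied constant. We write $12$ for $\{1,2\}$, and so on.

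(i). Let $\cS$ consist of the singletons $1$ and $2$, and let $W$ be given.
Split $\gf^{-1}(\cS)$ into its left and right halves $Y_1$ and $Y_2$, each
of measure $\eps$. Suppose that $\gf=1$ on at least half of $Y_1$; the other
case is symmetric. Take $\cS'=\{2,12\}$. Coupling $1$ with $12$, and every
other point with itself, shows that the cut distance is at most
$\eps^2+\eps^3$.

Since $W'$ is standard, the set $\{\gf'=2\}$ lies to the left of
$\{\gf'=12\}$, up to null sets. Hence $\gf'=2$ on $Y_1$ and $\gf'=12$ on
$Y_2$, except on a set of measure $O(\eps^2)$. With $f_1=1$ and $f_2=-1$,
each of $Y_1$ and $Y_2$ contributes at least $\eps-O(\eps^2)$ to the sum in
\eqref{lower}. Thus $\cn{W-W'}\ge2\eps^2-O(\eps^3)$, which proves (i).

(ii). Take $\cS=\{4,14,2,23\}$ and $\cS'=\{1,12,3,34\}$. The coupling that
uses the cells
\begin{equation}\label{cycle}
(4,34),\quad(14,1),\quad(2,12),\quad(23,3)
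\end{equation}
and is diagonal elsewhere shows that the cut distance is at most
$4\eps^2+4\eps^3$. On the product of each cell in \eqref{cycle} with the
next, taken cyclically, either $W$ or $W'$ is a.e.\ positive. Since both are
standard, one of the four cells is null.

The average of $|f(S)-f(S')|$ over $f=(1,-1,-1,1)$ and $f=(1,1,-1,-1)$ is
given by the table
\[
\begin{array}{c|cccc}
 &1&12&3&34\\\hline
4&1&2&1&\mathbf1\\
14&\mathbf1&2&2&2\\
2&1&\mathbf1&1&2\\
23&2&2&\mathbf1&2
\end{array}
\]
in which the cells \eqref{cycle} are in bold. Each of them is the only entry
$1$ in its row or in its column. Hence some row or column has all its
$\pi$-mass on entries $2$. Averaging \eqref{lower} over the two vectors
yields $\cn{W-W'}\ge5\eps^2-O(\eps^3)$, which proves (ii).
\end{proof}

The obstruction to continuity below is of the same kind as the obstructions
to continuous choices of orbit representatives in finite dimensions; see
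\cite{DLS}.

\begin{proof}[Proof of Theorem~\ref{T3}\textup{(iii)}]
Identify functions that agree a.e. Then $\cW$ is separable in the cut norm,
and it is complete by the weak-$*$ argument in the proof of
\cite[Theorem 6.5]{J}. Let $\Phi(\Pi)$ be the closure of the set of sorted
standard kernels representing $\Pi$. This set is non-empty by
Section~\ref{Srep}. Each of its members vanishes a.e.\ on every rectangle
$[r,1]\times[0,r]$, and is therefore a standard kernel representing $\Pi$ by
Lemma~\ref{Lstandard}(ii). By Theorem~\ref{T2}(i), $\Phi$ is lower
semicontinuous. The theorem of Kuratowski and Ryll-Nardzewski \cite{KRN}
shows that a lower semicontinuous map from a metric space to the non-empty
closed subsets of a complete separable metric space has a selection of Borel
class one. This proves the first assertion.

For the second, give the four points $1,2,1',2'$ equal mass. For
$z=(u,v)\in\mathbb R^2$ with $|z|\le1/8$, define a kernel $M_z$ by
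\[
\bigl(M_z(i,j')\bigr)_{i,j=1}^2=
\begin{pmatrix}\frac34+u&\frac14+v\\[2pt]\frac14-v&\frac34-u\end{pmatrix},
\]
with all other values $0$. Let $\tau$ interchange $1$ with $2$ and $1'$ with
$2'$. Then $M_z^\tau=M_{-z}$, so $\Pi_z:=\Pi_{M_z}$ is a continuous even
function of $z$. No $M_z$ has distinct twins. The automorphisms of $M_0$ are
the identity and $\tau$, while $M_z$ has only the identity when $z\ne0$.

Suppose that $\Pi\mapsto W_\Pi$ is continuous. By (J5),
$W_{\Pi_z}=M_z^{\gf_z}$ for some measure preserving $\gf_z$. As $w\to z$,
\begin{equation}\label{cont}
\cn{M_z^{\gf_w}-M_z^{\gf_z}}\le|w-z|+\cn{W_{\Pi_w}-W_{\Pi_z}}\to0.
\end{equation}
Let $d(\gf,\psi):=\gl\{\gf\ne\psi\}$. For $z\neq0$, rigidity shows that
$\gf_z$ is unique, and hence $\gf_{-z}=\tau\circ\gf_z$. Applied to limit
points of the joint distributions of $(\gf_w,\gf_z)$ in \eqref{cont}, it
also shows that $z\mapsto\gf_z$ is continuous for $d$ at every $z\ne0$, and
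that
\begin{equation}\label{near}
\min\bigl\{d(\gf_z,\gf_0),\,d(\gf_z,\tau\circ\gf_0)\bigr\}\to0
\qquad\text{as }z\to0.
\end{equation}
The function $d(\gf_z,\gf_0)-d(\gf_z,\tau\circ\gf_0)$ is odd and continuous
on each circle $|z|=r$, so it has a zero there. At such a zero both
distances are at least $1/2$, because $d(\gf_0,\tau\circ\gf_0)=1$. This
contradicts \eqref{near}.
\end{proof}

\section{Further comments}\label{Sfurther}

\begin{remark}
The estimate \eqref{l1} bounds an $L^1$ norm by a cut norm, and so does the
corresponding estimate for finite posets. Hence Theorem~\ref{T1}(i) and (ii)
also hold, with the same $W$ and $C$, when the cut norm is replaced by the
$L^1$ norm and $\dcut(\Pi,\Pi')$ by the edit distance
$\inf\{\on{V-W}:V\in\cW,\ \dcut(V,\Pi')=0\}$.
\end{remark}

\begin{remark}
For two finite posets $P$ and $Q$ of the same size, there is an explicit
version with constant $9$. Let $\ell$ be any labelling of $P$ along which
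the number of predecessors minus the number of successors is non-decreasing;
it is a linear extension. Put $W:=W_{P,\ell}$. Lemma~\ref{Lstep} with the
gauge $F(s,v)=h(v-a_W(s))$, together with \eqref{weak}, shows that $Q$ has a
linear extension whose distance to $W$ in cut norm is at most $9$ times the
minimum over all labellings of $Q$.
\end{remark}

We leave the following questions open.

\begin{problem}
The infimum of the constants $C$ for which Theorem~\ref{T1}(i) holds lies in
$[2,9]$. What is its value?
\end{problem}

\begin{problem}
Which standard kernels are stable, when twins are allowed?
\end{problem}

\end{document}
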